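\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{crl}{Corollary}
\newtheorem{st}{Statement}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}
\newtheorem{ex}{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\crit}{\operatorname{cr}}

\title{Parity modulo $p$ and Short Homotopies of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a Riemannian or Finsler $2$-sphere is swept out with
any non-zero degree by loops of length less than $L$, then it is swept
out with degree one by such loops. This settles the two-dimensional case
of a question of Hingston and Rademacher. Chambers and Liokumovich had
treated odd degrees for Riemannian metrics.

The proof uses a sum over {\em parities modulo a prime}, which resemble
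Manturov's parity for cobordisms of free knots. The same sum shows that
a loop on an oriented surface can be contracted through loops of length
less than $L$ whenever one of its iterates can. This was known for the
double iterate and for simple curves.
\end{abstract}

\section{Introduction}

A closed one-parameter family of loops on the $2$-sphere is a map of the
torus to the sphere, so it has a {\em degree}. The degree identifies the
group $H_1(\Lambda S^2;\Z)$ of the free loop space with $\Z$. Once a
metric is fixed, each homology class $Y$ of the loop space has a {\em
critical level} $\crit(Y)$: the infimum of those $a$ for which $Y$ is
carried by loops of energy at most $a^2$. For a generator $X$ of
$H_1(\Lambda S^2;\Z)$, this is the length of Birkhoff's minimax geodesic.

Clearly, $\crit(dX)\le \crit(X)$. Hingston and Rademacher
\cite[Remark 3.4]{HR} asked whether this inequality can be strict for a
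generator $X$ of $H_{n-1}(\Lambda S^n;\Z)$; see also \cite{BM}. For
$n=2$ they are asking whether one can save length by sweeping the sphere
out several times. Chambers and Liokumovich \cite[Corollary 1.3]{CL2}
proved that one cannot if $d$ is odd and the metric is Riemannian. Their
method counts modulo $2$, and for even $d$ it produces a family of degree
zero. See \cite[Section 4.3]{KS} for a later account of the question.

There is a companion problem about iterates. Suppose that a loop $\gamma$
on an oriented surface, traversed $m$ times, can be contracted through
loops of length less than $L$. Is the same true of $\gamma$? Chambers and
Liokumovich proved this for $m=2$, answering a question of Rotman
\cite[Theorem 1.2]{CL1}, and later for all $m$ when $\gamma$ is simple
\cite{CL3}. These results do not cover, for instance, a self-intersecting
curve traversed three times.

In both problems all loops may be contractible, so the homology of the
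surface gives no information. Manturov \cite{Ma} met the same difficulty
when looking for a sliceness obstruction for free knots. He replaced the
missing homology by {\em parity}: a $\Z_2$-cohomology class of the curve
itself, which vanishes on the whole curve and is evaluated on the halves
cut off by the crossings. Parity persists along the double lines of a
spanning disc and obeys simple rules at cusps, tangencies and triple
points. For this reason an invariant built from it survives a cobordism.

We use a similar notion on the trace of a homotopy, with $\Z_p$ in place
of $\Z_2$. We sum over many parities instead of fixing one, and give a
crossing of parity $\pi$ the coefficient $1/\pi$. Manturov's rule that
the three parities at a triple point add up to zero then has a counterpart in the
identity
\[
\frac1{ab}+\frac1{bc}+\frac1{ca}=\frac{a+b+c}{abc}=0,
\]
which makes the sum invariant.

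With this tool we solve both problems. We prove that
$\crit(dX)=\crit(X)$ for every $d\ne0$ and every Riemannian or Finsler
metric on $S^2$ (Theorem \ref{main} and Corollary \ref{crlHR}). We also
prove that $m$-th roots of arbitrary loops are unique up to homotopies of
bounded length, for every $m$, with a stronger length estimate than the
problem asks for (Theorem \ref{roots} and Corollary \ref{crlCL}).

Several ideas are borrowed. Following the halves of a crossing
through a short homotopy is the method of \cite{CL1,CL2}, and Lemma
\ref{rho} is a form of an argument in \cite[Section 3]{CL2}. Statement
\ref{cobr} is Turaev's cobracket \cite{Tu}. The shape of our sum,
including its dependence on rotation numbers, was suggested by Jaeger's
composition product \cite{Jae} and Turaev's coproduct on skein algebras
\cite{Tu}.

The rest of this section collects the facts about curves that we need.
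In Sections 2 and 3 we define parity modulo $p$ and construct the
invariant. Section 4 contains the main theorem, and Section 5 deals with
iterates. We end with some questions.

\subsection{Loops, curves and movies}

Throughout, $M$ is a connected oriented surface without boundary,
carrying a Riemannian or Finsler metric. The metric need not be
reversible: we never traverse an arc backwards. A {\em loop} is a
continuous map $\gamma:S^1\to M$. Its length is $|\gamma|$, and its
$m$-th iterate is $\gamma^m$.

\begin{dfn}
An {\em $L$-homotopy} is a continuous family of loops $\gamma_t$,
$t\in[0,1]$, with $\sup_t|\gamma_t|<L$. The loops of length less than $L$
fall into {\em $L$-classes} of $L$-homotopic loops.
\end{dfn}

\begin{dfn}
A {\em curve} is a smooth immersed loop whose multiple points are
transverse double points, called {\em crossings}. A {\em movie} is a
smooth homotopy which consists of curves except at finitely many {\em
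singular moments}. At each of these one Reidemeister move occurs: the
first (a cusp), the second (a tangency) or the third (a triple point).
The {\em order} of a movie is the largest number of crossings of its
curves. An {\em $L$-movie} is a movie which is an $L$-homotopy. A movie
without singular moments is called an {\em isotopy}.
\end{dfn}

The following facts are standard.

\begin{lm}\label{approx}
\begin{enumerate}
\item[\rm(a)] If loops $\alpha_i$ converge uniformly to $\alpha$ and
$\limsup|\alpha_i|<L$, then $\alpha_i$ is $L$-homotopic to $\alpha$ for
large $i$.
\item[\rm(b)] Every loop $\alpha$ of finite length is a uniform limit of
curves $\alpha_i$ with $|\alpha_i|\to|\alpha|$.
\item[\rm(c)] Two $L$-homotopic curves are joined by an $L$-movie. A
closed $L$-homotopy on the sphere can be replaced by a closed $L$-movie
of the same degree.
\end{enumerate}
\end{lm}

\begin{proof}
Embed $M$ in a Euclidean space. Smooth a loop by convolving it with a
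non-negative kernel of width $\delta$ and projecting back to $M$. The new
velocity is, up to a small error, an average of velocities at nearby
points. The norm is convex and depends continuously on the point. Hence,
on an equicontinuous family of loops in a compact set, smoothing
multiplies the bound on lengths by a factor which tends to $1$ as
$\delta\to0$.

Letting the width grow from $0$ to $\delta$ joins a loop to its smoothing.
For fixed $\delta$, uniform convergence of loops implies
$C^1$-convergence of their smoothings. Since length is lower
semicontinuous, (a) follows. The same operation, applied in both
variables for (c), reduces (b) and (c) to smooth maps. Finally, a smooth
homotopy becomes a movie after an arbitrarily small smooth perturbation,
which may be chosen to fix the ends if they are curves
\cite[Proposition 2.1 and Lemma 2.2]{CL1}.
\end{proof}

The small loop of a first move is called a {\em curl}. A curl, or a small
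embedded circle, has {\em sign} $\eps=1$ if it runs counterclockwise, and
$\eps=-1$ otherwise. For a movie $P$, let $\nu(P)$ be the sum of the
signs of the curls created, minus the sum of the signs of the curls
destroyed. For a closed movie on the sphere,
\begin{equation}\label{degree}
\nu(P)=\pm2\deg P,
\end{equation}
see \cite[Section 2.2]{CL2}. Indeed, the cusps are the zeros of the
velocity field, which is a section of the pull-back of $TS^2$ to the
torus.

\subsection{Smoothings}

All smoothings respect the orientation of the curve. After a crossing $x$
of $\gamma$ is smoothed, two arcs run side by side in the same direction,
a left one and a right one. They belong to two closed curves, the {\em
left half} $a_x$ and the {\em right half} $b_x$.

A set $T$ of crossings is {\em unlinked} if the corresponding chords of
the chord diagram are pairwise disjoint. Equivalently, smoothing $T$
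gives $|T|+1$ closed curves. We call them the {\em pieces} of $T$. The
pieces and the crossings of $T$ are the vertices and the edges of a tree.
Deleting the edge $x$ divides the pieces into those lying in $a_x$ and
those lying in $b_x$. The corners of the pieces are rounded in very small
discs. Different roundings and parametrizations are joined by isotopies
that hardly change the length.

Up to isotopy, the move at a singular moment takes place in an
arbitrarily small disc $U$. It involves a polygon with $q=1,2$ or $3$
vertices. We call the polygon {\em coherent} if its sides form an
oriented cycle; it then has a sign. A monogon is always coherent. A third
move with an incoherent triangle is the braid move
$\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$.
Drawing the pictures gives the following.

\begin{st}\label{local}
\begin{enumerate}
\item[\rm(a)] Smooth one vertex of a triangle before a third move, and
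the corresponding vertex after it. The two tangles differ by an isotopy,
or by a decreasing second move followed by an increasing one. The left
arc corresponds to the left arc.
\item[\rm(b)] Smoothing either vertex of an incoherent bigon gives
isotopic tangles. The left arc at one vertex is the right arc at the
other.
\item[\rm(c)] Smoothing all vertices of a coherent polygon of sign $\eps$
gives $q$ disjoint arcs and a small circle of sign $\eps$. At every vertex
the circle is on the left if $\eps=1$, and on the right if $\eps=-1$. If
the $i$-th vertex alone is left unsmoothed, we get the same arcs, with
the circle turned into a curl of sign $\eps$ on the $i$-th arc.
\end{enumerate}
\end{st}

\begin{rk}\label{control}
Consider an $L$-movie of order at most $n$. The pieces of a {\em
non-empty} set $T$ have fewer than $n$ crossings. Between singular
moments they move by isotopies, as the crossings of $T$ move along the
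double lines of the trace of the movie.

At a singular moment we shall compare pieces that differ by the move
itself or by a modification from Statement \ref{local}. Such a change is
a movie in $U$ whose intermediate curves have no more crossings than the
larger of its ends. It alters the length by $O(\operatorname{diam}U)$.
Thus, for small $U$, all these changes are {\em $L$-movies of order less
than $n$}.
\end{rk}

\subsection{The cobracket}

For two functions $A,B$ on curves, with values in a commutative ring, set
\[
\langle A,B\rangle(\gamma)=\sum_x\bigl(A(a_x)B(b_x)-B(a_x)A(b_x)\bigr).
\]

\begin{st}[Turaev]\label{cobr}
Suppose that $A$ and $B$ are unaffected by the changes of halves
described in Remark \ref{control}. Then $\langle A,B\rangle$ is preserved
by isotopies and by second and third moves. Adding a curl of sign $\eps$
to $\gamma$ adds $\eps\bigl(A(o)B(\gamma)-B(o)A(\gamma)\bigr)$ to it,
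where $o$ is a small circle of sign $\eps$.
\end{st}

\begin{proof}
A crossing that survives a move keeps its term; for a vertex of a
triangle use Statement \ref{local}(a). The two vertices of a bigon have
the same halves up to curls, with left and right exchanged, so their
terms cancel. The halves of the crossing of a curl are $o$ and $\gamma$,
placed as in Statement \ref{local}(c).
\end{proof}

\section{Parity modulo $p$ as homology}

Fix a prime $p$, and let $\Z_p$ be the field with $p$ elements.

\begin{dfn}
A {\em state} of a curve $\gamma$ is a non-empty unlinked set $T$ of
crossings together with a positive integer $\mu(\alpha)$, the {\em mass},
for each piece $\alpha$ of $T$. The masses must add up to $p$. The {\em
parity} $\pi(x)\in\Z_p$ of a crossing $x\in T$ is the total mass of the
pieces lying in its left half.
\end{dfn}

In the terms of \cite{Ma}, this reads as follows. Identify the two ends
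of each chord of $T$. The pieces form a basis of the first homology of
the resulting graph, so the masses define a $\Z_p$-cohomology class $h$.
It vanishes on the whole curve, and $\pi(x)=h(a_x)=-h(b_x)$.

Each half has mass between $1$ and $p-1$. Hence all parities are
non-zero, and we may define the {\em coefficient} of a state by
\[
c(T,\mu)=\prod_{x\in T}\frac1{\pi(x)}\in\Z_p .
\]

\section{An invariant of curves}

Suppose that each piece $\alpha$ is given {\em weights}
$w(\alpha,\mu)\in\Z_p[z,z^{-1}]$, $1\le\mu\le p-1$. Set
\[
J(\gamma)=\sum_{(T,\mu)}c(T,\mu)\prod_\alpha w(\alpha,\mu(\alpha)),
\]
where the sum is over all states and the product is over their pieces.

We shall use two kinds of weights, distinguished by a parameter
$\lambda\in\{0,1\}$. Consider a move $\gamma\to\gamma'$ in a disc $U$, and
let $n$ be the larger of the two crossing numbers. We impose the
following conditions on the pieces of states of $\gamma$ and $\gamma'$,
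with the convention $0^0=1$.

\begin{enumerate}
\item[(W1)] Pieces that differ by a movie in $U$ of order less than $n$
without cusps have equal weights.
\item[(W2)] A small circle $o\subset U$ of sign $\eps$ has weights
\[
w(o,\mu)=\lambda z^{\eps}\frac{(-\eps)^{\mu-1}}{(\mu-1)!}.
\]
\item[(W3)] If $\alpha'$ is obtained from $\alpha$ by adding a curl of
sign $\eps$ in $U$, then
\[
w(\alpha',\mu)=z^{\lambda\eps}\sum_{j=0}^{\mu-1}
\frac{(-\lambda\eps)^j}{j!}\,w(\alpha,\mu-j).
\]
\end{enumerate}

\begin{thm}\label{inv}
Assume {\rm(W1)--(W3)}. For a second or third move,
$J(\gamma')=J(\gamma)$. If $\gamma'$ is obtained from $\gamma$ by adding
a curl of sign $\eps$, then
\begin{equation}\label{curl}
J(\gamma')=z^{\lambda\eps}\Bigl(J(\gamma)-\sum_{j=1}^{p-1}
\frac{(-\lambda\eps)^j}{j!}\,w(\gamma,p-j)\Bigr).
\end{equation}
In particular, for $\lambda=0$ all three moves preserve $J$.
\end{thm}

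In (\ref{curl}), the curve $\gamma$ is regarded as a piece of $\gamma'$.

\begin{proof}
Write $T=T_0\cup S$, where $T_0$ lies outside $U$ and $S$ consists of
vertices of the polygon. We fix $T_0$ and group the states according to
$S$.

\smallskip
{\em Case 1: a second or third move with $S=\emptyset$, or a third move
with $|S|=1$.} These states of $\gamma$ and of $\gamma'$ are in natural
bijection. Corresponding states have the same tree and the same parities.
By Statement \ref{local}(a) and (W1), they have the same weights.

\smallskip
In the remaining cases the pieces meeting $U$ form a subtree with edge
set $S$. Deleting these edges splits the whole tree into {\em branches}.
For $y\in T_0$, one side of the edge $y$ contains no piece meeting $U$.
Since the total mass is $0$ in $\Z_p$, the parity of $y$ is determined by
the mass of that side. Thus the factor of $c(T,\mu)$ coming from $T_0$ is
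the same for all the states compared below, and we omit it.

\smallskip
{\em Case 2: an incoherent bigon with vertices $x,y$, and
$S\ne\emptyset$.} We cannot have $S=\{x,y\}$, since two edges of a tree
do not join the same pair of vertices. By Statement \ref{local}(b), the
states with $S=\{x\}$ and with $S=\{y\}$ are in bijection. They have
equal weights, and $\pi(x)=-\pi(y)$. So they cancel.

\smallskip
{\em Case 3: an incoherent triangle, and $|S|\ge2$.} Again $|S|=3$ is
impossible, because two of the three edges would join the same pieces.
For $|S|=2$ the remaining tangle is $\sigma_1$ or $\sigma_2$.

Suppose it is $\sigma_1$. Number its three arcs from left to right by
their initial points. Let $m_1,m_2,m_3$ be the masses of the branches
containing them. The word $\sigma_1\sigma_2\sigma_1$ gives this tangle in
two ways. If we keep the last letter, the two parities are $m_1$ and
$m_1+m_2$. If we keep the first letter, they are $m_2$ and $m_1+m_2$. The
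word $\sigma_2\sigma_1\sigma_2$ gives it in one way, with parities $m_1$
and $m_2$. All three states have the same weights, and
\[
\frac1{m_1(m_1+m_2)}+\frac1{m_2(m_1+m_2)}=\frac1{m_1m_2}.
\]
The tangle $\sigma_2$ is treated by taking mirror images.

\smallskip
{\em Case 4: a coherent $q$-gon of sign $\eps$, and $|S|\ge q-1$.} By
Statement \ref{local}(c), these $q+1$ choices of $S$ give unlinked sets
simultaneously or not at all. Suppose they do. Let
$\alpha_1,\dots,\alpha_q$ be the pieces that contain the $q$ arcs when
all vertices are smoothed.

If the $i$-th vertex is unsmoothed, expand the weight of the piece with
the curl by (W3). This splits its mass into a mass for $\alpha_i$ and a
remainder $j\ge0$. If all vertices are smoothed, let $j\ge1$ be the mass
of the small circle. Now fix $j$ and all the other masses. Let $m_l$ be
the mass of the branch containing $\alpha_l$, with $j$ not included. Then
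\[
m_1+\dots+m_q=p-j,
\]
and the $l$-th vertex, when smoothed, has parity $-\eps m_l$. Up to
$z^{\lambda\eps}$ and a common product of weights, the terms in question
add up to
\begin{equation}\label{polygon}
\frac{(-\lambda\eps)^j}{j!}\sum_{i=1}^q\ \prod_{l\ne i}\frac1{-\eps m_l}
\;+\;\lambda\frac{(-\eps)^{j-1}}{(j-1)!}\prod_{l=1}^q\frac1{-\eps m_l},
\end{equation}
where the second summand is absent for $j=0$.

Unless $q=1$ and $j=0$, all $m_l$ are invertible, and
\[
\sum_{i}\prod_{l\ne i}\frac1{-\eps m_l}
=-\eps(m_1+\dots+m_q)\prod_l\frac1{-\eps m_l}
=\eps j\prod_l\frac1{-\eps m_l}.
\]
It follows that (\ref{polygon}) vanishes. So for $q=2,3$ the states of
Case 4 contribute nothing on either side of the move. Together with Cases
1--3, this proves the first assertion.

Let $q=1$. If $T_0\ne\emptyset$, only the terms with $j=0$ remain, and
they add up to $z^{\lambda\eps}J(\gamma)$. If $T_0=\emptyset$, the first
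summand of (\ref{polygon}) is missing, because a state has
$T\ne\emptyset$. The second summand equals $-(-\lambda\eps)^j/j!$, and
its common factor is $z^{\lambda\eps}w(\gamma,p-j)$. This gives
(\ref{curl}).
\end{proof}

\section{Sweepouts of the Sphere. The Main Theorem}

\begin{thm}[Main Theorem]\label{main}
Let $S^2$ carry a Riemannian or Finsler metric. If there is a closed
$L$-homotopy of non-zero degree, then there is a closed $L$-homotopy of
degree one.
\end{thm}

\begin{crl}\label{crlHR}
Let $X$ be a generator of $H_1(\Lambda S^2;\Z)$. For every Riemannian or
Finsler metric and every integer $d\ne0$, we have $\crit(dX)=\crit(X)$.
\end{crl}

\begin{proof}
Let $L>\crit(dX)$. Represent $dX$ by a cycle of loops of energy at most
$a^2$, where $a<L$. This cycle is homologous, among such loops, to a sum
of closed families, and one of them has non-zero degree. Its loops have
length at most $a$. Theorem \ref{main} and Lemma \ref{approx} give a
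closed $L$-movie $\gamma_t$ of degree one.

Take $\eta>0$ and reparametrize each $\gamma_t$ so that the measure
$(\|\gamma_t'(s)\|+\eta)\,ds$ becomes uniform. The result is a continuous
family of $C^1$ loops of speed at most $|\gamma_t|+\eta$. For small
$\eta$ their energies are less than $L^2$. Thus $\crit(X)\le L$. The
opposite inequality $\crit(dX)\le\crit(X)$ is trivial.
\end{proof}

We prove the theorem in three steps. First we locate the earliest stage
at which a family of non-zero degree appears. Before that stage, curves
have well-defined rotation numbers. Next we use these numbers as weights.
Finally, we compute $J$ on one curve in two ways.

\subsection{Constructing the graph and the rotation number}

By Lemma \ref{approx} and (\ref{degree}), there is a closed $L$-movie $P$
with $\nu(P)\ne0$. It suffices to find one with $\nu=\pm2$, since we can
reverse time if necessary. Choose $P$ of the least possible order $n$.
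Since $P$ has a cusp, $n\ge1$ and some curve of $P$ has fewer than $n$
crossings.

Call a movie a {\em bridge} if it starts with fewer than $n$ crossings,
reaches $n$ crossings by one move, keeps this number for a while, and
ends after one decreasing move. Cut $P$ into movies of order less than
$n$ and bridges $P_1,\dots,P_s$.

Fix small circles $o_+$ and $o_-$ of signs $1$ and $-1$. Any sufficiently
small round circle, or rounded polygon from Statement \ref{local}(c), is
joined to one of them by an isotopy through short curves. Let $P_0$ be a
short movie from $o_+$ to $o_-$ through a figure eight: a negative curl is
created, and then the original circle dies as a positive curl. Then
$\nu(P_0)=-2$. If $n=1$, the movie $P_0$ is a bridge; otherwise its order
is less than $n$.

For $j=-1,0,\dots,s$ define a graph $G_j$. Its vertices are all curves of
length less than $L$ with fewer than $n$ crossings. Its edges are all
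$L$-movies of order less than $n$, together with $P_0,\dots,P_j$. A path
in $G_j$ is an $L$-movie of order at most $n$. Call $G_j$ {\em balanced}
if $\nu=0$ for all its closed paths.

The graph $G_{-1}$ is balanced by the choice of $n$, and $G_s$ is not.
Let $j$ be the least index for which $G_j$ is unbalanced, and put
$G=G_{j-1}$. Then the two ends of $P_j$ are joined by a path in $G$, and
the closed movie $Z$ formed by $P_j$ and this path has
\[
\nu(Z)\ne0.
\]
Indeed, otherwise $\nu$ would still be the coboundary of a function on
the vertices of $G_j$. We shall show that $\nu(Z)=\pm2$.

If $j=0$, then $n=1$, because otherwise $G_0=G_{-1}$. The edges of $G$
are then isotopies, so $\nu(Z)=\nu(P_0)=-2$, and we are done.

From now on let $j\ge1$. Call a vertex $\alpha$ of $G$ {\em trivial} if it
lies in the component of $o_+$. Define its {\em rotation number} by
\[
R(\alpha)=1+\nu(\mbox{a path in $G$ from $o_+$ to $\alpha$}).
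\]
This is well defined because $G$ is balanced. Since $G$ contains $P_0$, a
small circle of sign $\eps$ is trivial and has $R=\eps$.

Note that a curve with fewer than $n$ crossings which occurs on a bridge
is isotopic to one of its ends. Hence all curves with fewer than $n$
crossings which occur along a path in $G$ lie in the component of that
path. If they are trivial, the values of $R$ on them change according to
$\nu$.

\begin{lm}\label{rho}
The ends of $P_j$ are trivial.
\end{lm}

\begin{proof}
Let $\chi$ be the indicator function of trivial curves. For a curve
$\gamma$ of $Z$ put
\[
\rho(\gamma)=\langle\chi,1\rangle(\gamma)
=\sum_x\bigl(\chi(a_x)-\chi(b_x)\bigr)\in\Z.
\]
By Remark \ref{control}, Statement \ref{cobr} applies. Suppose that the
ends of $P_j$ are not trivial. Then no curve of $Z$ with fewer than $n$
crossings is trivial. So adding a curl of sign $\eps$ changes $\rho$ by
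$\eps$, and the other moves preserve $\rho$. Going once around $Z$ gives
$\nu(Z)=0$, a contradiction.
\end{proof}

\subsection{The value of the invariant}

Let $p$ be any prime. For a vertex $\alpha$ of $G$ put
\[
w(\alpha,\mu)=z^{R(\alpha)}\,\frac{(-R(\alpha))^{\mu-1}}{(\mu-1)!}
\]
if $\alpha$ is trivial, and $w(\alpha,\mu)=0$ otherwise. This defines
$J(\gamma)$ for every curve $\gamma$ of length less than $L$ with {\em at
most} $n$ crossings, since all pieces of its states are vertices of $G$.

By Remark \ref{control}, along an $L$-movie of order at most $n$ the sum
$J$ is constant between singular moments, and (W1)--(W3) hold with
$\lambda=1$ at each singular moment. Here (W3) is the binomial formula,
since adding a curl of sign $\eps$ to a trivial piece adds $\eps$ to $R$.

\begin{lm}\label{value}
Let $Q$ be an $L$-movie of order at most $n$ starting at $o_+$. For a
curve $\gamma$ of $Q$ put
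$r=r(\gamma)=1+\nu(\mbox{the part of $Q$ preceding $\gamma$})$. Suppose
that every curve of $Q$ with fewer than $n$ crossings is trivial and has
$R=r$. Then every curve $\gamma$ of $Q$ satisfies
\begin{equation}\label{formula}
J(\gamma)=(r^{p-1}-1)\,z^r .
\end{equation}
\end{lm}

\begin{proof}
For $o_+$ both sides are zero. Isotopies and second and third moves
change neither side, by Theorem \ref{inv}.

Let $\gamma'$ be obtained from $\gamma$ by adding a curl of sign $\eps$.
Then $\gamma$ has fewer than $n$ crossings, so it is trivial and
$R(\gamma)=r$. Also $r(\gamma')=r+\eps$. Using $(p-1)!=-1$ and
$(-1)^{p-1}=1$ in $\Z_p$, we get from (\ref{curl})
\begin{align*}
J(\gamma')&=z^\eps J(\gamma)-z^{r+\eps}\sum_{i=1}^{p-1}
\frac{(-\eps)^i(-r)^{p-1-i}}{i!\,(p-1-i)!}\\
&=z^\eps J(\gamma)+z^{r+\eps}\bigl((r+\eps)^{p-1}-r^{p-1}\bigr).
\end{align*}
Thus (\ref{formula}) holds for $\gamma'$ if and only if it holds for
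$\gamma$.
\end{proof}

\begin{ex}
A small figure eight has $r=0$. Its left half has $R=1$ and its right
half has $R=-1$. Summing over the mass $i$ of the left half gives
\[
J=\sum_{i=1}^{p-1}\frac1i\cdot\frac{(-1)^{i-1}}{(i-1)!}
\cdot\frac1{(p-i-1)!}=\frac1{(p-1)!}=-1,
\]
in agreement with (\ref{formula}).
\end{ex}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a curve $\tau$ with $n$ crossings on the bridge $P_j$. By Lemma
\ref{rho}, we can go from $o_+$ to either end of $P_j$ by a path in $G$,
and then along $P_j$ to $\tau$. Both resulting movies satisfy the
hypothesis of Lemma \ref{value}. Let $r'$ and $r''$ be the two values of
$r(\tau)$ that they give. Since $G$ is balanced,
$r'-r''=\pm\nu(Z)\ne0$.

The sum $J(\tau)$ depends only on the pieces of $\tau$, and not on the
way we reached $\tau$. Hence
\[
(r'^{\,p-1}-1)\,z^{r'}=(r''^{\,p-1}-1)\,z^{r''}
\quad\mbox{in }\Z_p[z,z^{-1}].
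\]
As $r'\ne r''$, both coefficients vanish. So $p$ divides neither $r'$ nor
$r''$. These two integers do not depend on $p$, and $p$ was arbitrary.
Therefore $\{r',r''\}=\{1,-1\}$ and $\nu(Z)=\pm2$. By (\ref{degree}), the
closed $L$-movie $Z$ has degree $\pm1$.
\end{proof}

\section{Homotopies of Iterated Curves}

We return to an arbitrary oriented surface $M$. Let $\kappa$ be an
$L$-class that contains no constant loop. Let $\ell$ be the infimum of
the lengths of its loops, and put
\[
L_m=L+(m-1)\ell .
\]

\begin{thm}\label{roots}
Let $\gamma\in\kappa$, and let a loop $\beta$ be $L_m$-homotopic to
$\gamma^m$. Then $|\beta|\ge m\ell$. If, moreover, $\beta=\delta^m$, then
$\delta\in\kappa$.
\end{thm}

\begin{crl}\label{crlCL}
If $\gamma^m$ and $\delta^m$ are $L$-homotopic, then so are $\gamma$ and
$\delta$. In particular, if $\gamma^m$ can be contracted by an
$L$-homotopy, then so can $\gamma$.
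\end{crl}

Indeed, all constant loops lie in one $L$-class. If $\gamma$ and $\delta$
do not both lie in it, apply the theorem to one that does not, and note
that $L\le L_m$. The corollary extends to surfaces with boundary, since
an $L$-homotopy can be pushed into the interior.

\begin{crl}\label{barrier}
Let $b>0$, and let $\gamma$ be a non-constant loop such that every
homotopy from $\gamma$ to a shorter loop has
$\sup_t|\gamma_t|\ge|\gamma|+b$. Then every homotopy from $\gamma^m$ to a
shorter loop has $\sup_t|\gamma_t|\ge m|\gamma|+b$.
\end{crl}

This is the case $L=|\gamma|+b$, $\ell=|\gamma|$ of the theorem. On an
oriented surface, iterates of minimizing closed geodesics are known to be
minimizing \cite{He}, and iterates of local minimizers are local
minimizers, cf.\ \cite{AMP}. Corollary \ref{barrier} adds that the height
of the surrounding barrier does not decrease.

\subsection{Counting decompositions into $p$ equivalent pieces}

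Fix a prime $p$. For a curve $\gamma$ of length less than $L_p$, let
$V(\gamma)\in\Z_p$ be the sum of $c(T,\mu)$ over the states with exactly
$p$ pieces, all of which lie in $\kappa$. In such a state all masses
equal $1$. Thus $V$ is the sum $J$ for the weights equal to $1$ when
$\mu=1$ and $\alpha\in\kappa$, and to $0$ otherwise.

A single piece may leave $\kappa$ by becoming too long. The next lemma
shows that this cannot happen in a state that is counted. It also shows
that the rounding of corners is immaterial.

\begin{lm}\label{stable}
Let $\alpha_1,\dots,\alpha_p$ be loops of total length less than $L_p$.
Suppose that $\alpha_{l,i}\to\alpha_l$ uniformly and
$|\alpha_{l,i}|\to|\alpha_l|$ as $i\to\infty$. Then, for large $i$, the
loops $\alpha_{1,i},\dots,\alpha_{p,i}$ all lie in $\kappa$ if and only
if $\alpha_1,\dots,\alpha_p$ do.
\end{lm}

\begin{proof}
If some $|\alpha_l|<\ell$, both conditions fail for large $i$. Otherwise
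each $|\alpha_l|$ is less than $L_p-(p-1)\ell=L$, and Lemma
\ref{approx}(a) applies.
\end{proof}

\begin{lm}\label{Vinv}
The sum $V$ is the same for $L_p$-homotopic curves.
\end{lm}

\begin{proof}
Join the curves by an $L_p$-movie. By Lemma \ref{stable}, $V$ is constant
between singular moments. As we approach a singular moment and shrink
$U$, each piece converges to a limit loop, and so does its length. By
Lemma \ref{stable}, near this moment a state with $p$ pieces is counted
exactly when all its limit loops lie in $\kappa$.

So we may compute $V$ there with the following weights: $w(\alpha,1)=1$
if the limit loop of $\alpha$ lies in $\kappa$, and all other weights are
$0$. Pieces that differ only in $U$ have the same limit loop, and a small
circle has a constant limit. Hence (W1)--(W3) hold with $\lambda=0$, and
Theorem \ref{inv} applies.
\end{proof}

\subsection{The value on a cable}

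The {\em cable} $C$ of a curve $\gamma$ consists of $p$ parallel copies of
$\gamma$, joined into one curve by the braid
$\sigma_1\sigma_2\cdots\sigma_{p-1}$. We insert the braid near a marked
point of $\gamma$ which is not a crossing. As the copies approach each
other, $C$ converges to $\gamma^p$ and $|C|$ converges to $p|\gamma|$.
The cable has a $p\times p$ grid of {\em ordinary} crossings near each
crossing of $\gamma$, and $p-1$ {\em special} crossings in the braid.

\begin{lm}\label{cable}
Let $p|\gamma|<L_p$, and let the cable $C$ be thin enough. Then $V(C)=-1$
if $\gamma\in\kappa$, and $V(C)=0$ otherwise.
\end{lm}

\begin{proof}
Let $\Gamma$ be the image of $\gamma$, regarded as a directed graph with
the marked point as an additional vertex. Let $N$ be a regular
neighbourhood of $\Gamma$. Every piece of $C$ follows a directed closed
edge path in $\Gamma$. Such paths are cyclically reduced. So they are not
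contractible in $N$, and two of them are freely homotopic in $N$ only if
they coincide up to the starting point.

Take an indeterminate $f(\alpha)$ for each non-trivial free homotopy
class $\alpha$ of $N$, and put $f=0$ on the trivial class. Consider the
homogeneous polynomial of degree $p$
\[
\Phi=\sum_T c(T,1)\prod_\alpha f(\alpha),
\]
where the sum is over the states of $C$ with $p$ pieces. We claim that
$\Phi=-f(\gamma)^p$. This implies the lemma: by Lemma \ref{stable}, we
get $V(C)$ by substituting $f=1$ for the directed closed paths lying in
$\kappa$, and $f=0$ for the others.

\smallskip
{\em Step 1: all partial derivatives of $\Phi$ vanish.} This step
imitates Jacobson's formula for $p$-th powers in a Lie algebra
\cite{Jac}. Fix a non-trivial class $\alpha_0$, and let $g$ be its
indicator function. For a curve $D$ in $N$ and $0\le k\le p-1$, put
\[
\Psi_k(D)=\sum_{T}\ \sum_{\omega}\ g(\omega)
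\prod_{\alpha\ne\omega}f(\alpha)\prod_{x\in T}\frac{\eps_x}{h_x}.
\]
Here $T$ runs over the unlinked sets of $k$ crossings, and the {\em root}
$\omega$ runs over the pieces of $T$. The number $h_x$ counts the pieces
in the half of $x$ that does not contain the root. The sign $\eps_x$ is
$1$ if this is the left half, and $-1$ otherwise. Thus $\Psi_0=g$. For
$k=p-1$ we have $\eps_xh_x=\pi(x)$ in $\Z_p$, so
\[
\Psi_{p-1}(C)=\partial\Phi/\partial f(\alpha_0).
\]

By the hook length formula for trees, there are $k!/\prod_xh_x$ ways to
remove the $k$ non-root vertices one after another, each being a leaf
when it is removed. Sorting them by the first vertex removed, we get
\[
\frac{k}{\prod_xh_x}=\sum_{v}\frac1{\prod_xh_x^{(v)}} .
\]
Here $v$ runs over the non-root leaves, and the numbers $h_x^{(v)}$ refer
to the tree with $v$ removed. A leaf is a half of a crossing, and the
rest of the tree is given by an unlinked set of crossings of the other
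half. Therefore
\[
k\Psi_k=\langle f,\Psi_{k-1}\rangle,\qquad 1\le k\le p-1 .
\]
By Statement \ref{cobr} and induction, every $\Psi_k$ is a homotopy
invariant of curves in $N$ which vanishes on contractible curves.

It remains to see that $\langle A,B\rangle(C)=0$ modulo $p$ for any two
homotopy invariants $A,B$. An ordinary crossing in a given grid is formed
by the $i$-th passage of $C$ along one branch of $\gamma$ and the $i'$-th
passage along the other. The classes of its left and right halves depend
only on $i-i'$ modulo $p$. So each term occurs $p$ times. The special
crossings have halves $(\gamma^i,\gamma^{p-i})$ for $i=1,\dots,p-1$, and
their terms add up to zero by the symmetry $i\leftrightarrow p-i$. Hence
$\Psi_{p-1}(C)=0$.

\smallskip
{\em Step 2.} By Step 1, $\Phi$ is a linear combination of the monomials
$f(\alpha)^p$. Consider a state whose $p$ pieces all follow the same
closed path $\alpha$. The cable covers each edge of $\Gamma$ exactly $p$
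times, so $\alpha$ passes each edge once. A leaf of the tree is a half of
$C$. It follows consecutive edges of $\gamma^p$, and it has as many edges
as $\gamma$. Hence $\alpha=\gamma$.

Consequently no piece turns at a crossing of $\gamma$: every arc that
enters a grid leaves it through the opposite side. Each of the $p$ arcs
going in one direction must then cross each of the $p$ arcs going in the
other. This requires $p^2$ unsmoothed crossings, so no ordinary crossing
is smoothed. Thus $T$ is the set of all special crossings. This set does
give $p$ parallel copies of $\gamma$, with parities $1,2,\dots,p-1$. Its
coefficient is $1/(p-1)!=-1$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roots}]
The case $m=1$ is trivial. Let $m=p$ be prime. By Lemma \ref{approx}, we
may replace $\gamma$ by a nearby curve without changing the $L$-class of
$\gamma$ or the $L_p$-class of $\gamma^p$. A thin cable of $\gamma$ lies
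in the latter class. By Lemmas \ref{Vinv} and \ref{cable}, $V=-1$ for
every curve in this class. Each such curve therefore splits into $p$
loops from $\kappa$, and its length is at least $p\ell$. Approximating
$\beta$ by curves gives $|\beta|\ge p\ell$.

Let $\beta=\delta^p$. Then $|\delta|\ge\ell$ and
$p|\delta|<L+(p-1)\ell$, so $|\delta|<L$. Hence we may also replace
$\delta$ by a nearby curve without changing its $L$-class or the
$L_p$-class of $\delta^p$. A thin cable of $\delta$ has $V=-1$, and Lemma
\ref{cable} gives $\delta\in\kappa$.

Now let $m=pm'$ with $p$ prime, and argue by induction on $m$. From
$m|\gamma|<L_m$ and $|\gamma|\ge\ell$ we get $p|\gamma|<L_p$. Let
$\kappa'$ be the $L_p$-class of $\gamma^p$, and let $\ell'$ be the
infimum of the lengths in $\kappa'$. By the prime case, $\ell'\ge p\ell$.
Also $\kappa'$ contains no constant loop, since a constant loop is its
own $p$-th iterate and does not lie in $\kappa$. We have
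\[
L_m=L_p+(m'-1)p\ell\le L_p+(m'-1)\ell' .
\]
So the induction hypothesis applies to $\kappa'$, $\gamma^p$ and $m'$. It
gives $|\beta|\ge m'\ell'\ge m\ell$. If $\beta=\delta^m$, it also gives
$\delta^p\in\kappa'$, and then $\delta\in\kappa$ by the prime case.
\end{proof}

\section{Further Directions and Questions}

\subsection{Homology classes of higher degree}

Corollary \ref{crlHR} concerns one-parameter families. Does
$\crit(dY)=\crit(Y)$ hold for all classes $Y\in H_*(\Lambda S^2;\Z)$ of
infinite order? A proof along our lines would need a version of Theorem
\ref{inv} for families with several parameters, where worse singularities
than the Reidemeister moves occur.

\subsection{Higher dimensions}

Our arguments rest on crossings, so they say nothing about the question
of Hingston and Rademacher for $n\ge3$. For the same reason they do not
touch a question from \cite{CL1}. Suppose that $\gamma^2$ contracts
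through loops of length at most $L$ in a Riemannian $3$-sphere. Does
$\gamma$ contract through loops whose length is bounded in terms of $L$
alone?

\end{document}
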